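\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\boldmath From the cuboctahedron to the Bagchi--Datta
triangulations of $S^2\times S^2$ and $\CC P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Bagchi and Datta proved that the product of
two tetrahedral 2-spheres has exactly two 16-vertex simplicial
subdivisions on which the interchange of the factors acts purely, and
they obtained a 10-vertex triangulation of $\CC P^2$ as a quotient. We
give a short proof of these results. Existence comes from splitting a
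point $(p,q)$ of the product of two tetrahedra into the common part
$\min(p,q)$ and a remainder with disjoint supports. Uniqueness comes
from a parity argument on six squares. No three- or four-dimensional
cell has to be subdivided separately. The proof also explains why the
join of a tetrahedron and an icosahedron appears in the construction.

\section{Introduction and Results}

The complex projective plane is the quotient of $S^2\times S^2$ by the
\emph{flip} $(p,q)\mapsto(q,p)$. Let $T$ be a tetrahedron with
vertices $e_1,\dots,e_4$, and let $S^2_4$ be its boundary complex. In
\cite{bd1}, Bagchi and Datta classified the simplicial subdivisions of
$S^2_4\times S^2_4$ which have no new vertices and on which the flip
acts purely (Definition~\ref{pure}). Purity guarantees that the
quotient complex triangulates the quotient space. Their classification
leads to the following two complexes.

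\medskip
\noindent{\bf\boldmath Description of $(S^2\times S^2)_{16}$:} Put
$x_{ij}=(e_i,e_j)$. The group $A_4\times\ZZ_2$ acts on these sixteen
points, the first factor by permuting the subscripts and the second by
the flip. The facets of the complex are the images under this group of
\begin{equation}\label{basic}
\begin{gathered}
x_{11}x_{22}x_{33}x_{12}x_{13},\quad
x_{11}x_{22}x_{12}x_{14}x_{34},\quad
x_{11}x_{22}x_{14}x_{24}x_{34},\\
x_{11}x_{22}x_{21}x_{24}x_{31},\quad
x_{11}x_{22}x_{24}x_{31}x_{34}.
\end{gathered}
\end{equation}

\noindent{\bf\boldmath Description of $\CC P^2_{10}$:} This is the
image of $(S^2\times S^2)_{16}$ under the map which sends both $x_{ij}$
and $x_{ji}$ to a single vertex $y_{ij}=y_{ji}$.

\medskip
Our purpose is to reprove the main theorem of \cite{bd1} and its
corollary (Theorem~1 and Corollary~2 there).

\begin{theo}\label{T1}
The cell complex $S^2_4\times S^2_4$ has exactly two $16$-vertex
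simplicial subdivisions which are invariant under the flip and on
which the flip acts purely. One is $(S^2\times S^2)_{16}$, and the
other is isomorphic to it.
\end{theo}

\begin{coro}\label{C2}
$\CC P^2_{10}$ triangulates $\CC P^2$, and
${\rm Aut}(\CC P^2_{10})=A_4$.
\end{coro}

The proof in \cite{bd1} builds the subdivision one skeleton at a time.
It treats three kinds of squares, classifies the subdivisions of a
triangular prism, applies this to four kinds of prisms, and then fills
in two kinds of 4-cells. Here we write down a subdivision of the whole
polytope $T\times T$ at once (Lemma~\ref{L2}). Uniqueness then needs
only an argument about edges. The same proof gives the next result,
which was announced in \cite{bd1} without details. Remark~1 of that
paper asks for a geometric explanation of it.

\begin{theo}\label{T3}
The boundary complex of $T\times T$ has exactly two $16$-vertex
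simplicial subdivisions which are invariant under the flip and on
which the flip acts purely. Each is isomorphic to the join of $S^2_4$
with the boundary of the icosahedron.
\end{theo}

The complexes above, the notion of purity, and the parity rule for the
edges of the icosahedron are all from \cite{bd1}, where it is reported
that Brehm had the idea of such a quotient in the 1980s. The use of
purity to exclude edges in Step~2 below, and the passage to the
quotient in Corollary~\ref{C2}, also follow that paper in substance.
The splitting in Lemma~\ref{L2} is the maximal coupling of probability
theory (cf.\ \cite[Section 4.2]{lpw}). The diagonal of $T\times T$ is a
special simplex in the sense of Athanasiadis \cite{at}. Triangulations
that are joins of such a simplex with a sphere occur in \cite{at} and
in the work of Reiner and Welker \cite{rw}. Our sphere comes from the
cuboctahedron, the root polytope of type $A_3$, whose faces are
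described in \cite{ab}. We use no result from these sources.

Symmetric powers of $S^2$ have since been used to triangulate
$\CC P^3$ \cite{bd2} and $\CC P^n$ \cite{ds}. Schwartz \cite{sc} has
given a short proof, by trisection, that K\"uhnel's 9-vertex complex
triangulates $\CC P^2$. These papers do not concern the classification
in Theorem~\ref{T1}. We do not treat the separate results of
\cite{bd1} on bistellar moves and on a 12-vertex $S^2\times S^2$.

\section{Preliminaries}

We take $T=\{p\in\RR^4: p_i\ge0,\ \sum p_i=1\}$, with the unit vectors
as its vertices. For $A,B\subseteq\{1,2,3,4\}$, we write $A\times B$
for the face of $T\times T$ spanned by the $x_{ij}$ with $i\in A$ and
$j\in B$. The cells of $S^2_4\times S^2_4$ are the faces with
$|A|,|B|\le3$. The vertices $x_{ii}$ are called \emph{diagonal} and the
other twelve \emph{off-diagonal}. A bar denotes the image under the
flip, so that $\bar x_{ij}=x_{ji}$.

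A \emph{simplicial subdivision} of a polytopal complex $K$ is a
geometric simplicial complex which has the same carrier as $K$ and
each of whose simplices lies in a cell of $K$. Every cell is then a
union of simplices. So, if there are no new vertices, every edge of
$K$ is retained and every square is cut by exactly one of its
diagonals.

An abstract simplicial complex $Y$ on the vertices of a polytope $P$
is a subdivision of $P$ precisely when each point of $P$ has exactly
one expression as a convex combination of vertices whose support is a
simplex of $Y$. In that case, for any complex $K$ of faces of $P$, the
simplices of $Y$ lying in cells of $K$ form a subdivision of $K$. We
denote it by $Y|_K$.

\begin{defn}[\cite{bd1}]\label{pure}
{\rm A group $G$ of automorphisms of a simplicial complex $X$ acts
\emph{purely} if (a) no edge has both ends in one $G$-orbit, and (b)
any two vertices in the link of a simplex $\sigma$ which lie in one
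$G$-orbit also lie in one orbit of the stabiliser of $\sigma$.}
\end{defn}

\section{\boldmath The icosahedron inside $T\times T$}\label{S3}

Call the following pairs of off-diagonal vertices \emph{forbidden}:
\begin{itemize}
\item[(F1)] $\{x_{ij},x_{jk}\}$, where $i\ne j\ne k$ (we allow $k=i$);
\item[(F2)] $\{x_{ij},x_{kl}\}$, where $ijkl$ is an odd permutation
of $1234$.
\end{itemize}
Let $Y$ be the simplicial complex of all sets of vertices of
$T\times T$ that contain no forbidden pair. Let $L$ be its induced
subcomplex on the off-diagonal vertices. Thus $Y$ is the join of $L$
with the simplex $x_{11}x_{22}x_{33}x_{44}$. The permutations $ijkl$,
$klij$ and $jilk$ have the same parity. Hence (F2) does not depend on
the order of the pair, and $Y$ is invariant under $A_4\times\ZZ_2$. An
odd permutation of the subscripts takes $Y$ to the complex $Y'$
defined with ``even'' in place of ``odd''.

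A set of off-diagonal vertices avoids (F1) exactly when it lies in a
face $A\times B$ with $A\cap B=\emptyset$. These faces are simplices,
apart from the six squares $\{i,k\}\times\{j,l\}$. The diagonals of
such a square are $x_{ij}x_{kl}$ and $x_{il}x_{kj}$, and (F2) forbids
exactly one of them. Therefore $L$ is the geometric simplicial complex
obtained from these faces by cutting each square along its allowed
diagonal, and
\begin{equation}\label{carrier}
|L|=\{(p,q)\in T\times T:\ p \mbox{ and } q
\mbox{ have disjoint supports}\}.
\end{equation}
The neighbours of $x_{ij}$ in $L$ are
\begin{equation}\label{nbrs}
x_{ik},\ x_{il},\ x_{kj},\ x_{lj},\ x_{kl},\qquad
\mbox{where $ijkl$ is even.}
\end{equation}

\begin{remark}\label{R1}
{\rm The map $(p,q)\mapsto p-q$ is a homeomorphism from $|L|$ onto the
2-sphere $\{z\in\RR^4:\sum z_i=0,\ \sum|z_i|=2\}$. Its inverse sends
$z$ to the pair formed by its positive and negative parts. This sphere
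is the boundary of the cuboctahedron with vertices $e_i-e_j$, and the
flip acts on it by $z\mapsto-z$. By (\ref{nbrs}), $L$ is a
triangulated 2-sphere in which every vertex has degree five, so it is
the boundary of the icosahedron. Thus the icosahedron of \cite{bd1} is
the cuboctahedron $T-T$ with its six squares cut in half. This remark
is needed only for Theorem~\ref{T3}.}
\end{remark}

\section{Proofs}

\begin{lemma}\label{L1}
Let $X$ be a flip-invariant simplicial complex on the vertices
$x_{ij}$. The flip acts purely on $X$ if and only if
\begin{itemize}
\item[{\rm (P)}] for all off-diagonal $u$ and $v$, the vertex $u$ is
not adjacent to $\bar u$, and is not adjacent to both $v$ and $\bar v$.
\end{itemize}
\end{lemma}

\pf{Proof} The first half of (P) is condition (a). Given (a), the flip
stabilises a simplex exactly when all its vertices are diagonal. So
(b) says that a simplex with an off-diagonal vertex $u$ never has two
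distinct vertices $v,\bar v$ in its link. It is enough to require this
of the simplex $\{u\}$, which gives the second half of (P). \eop

\begin{lemma}\label{L2}
$Y$ is a simplicial subdivision of $T\times T$.
\end{lemma}

\pf{Proof} Fix $(p,q)\in T\times T$ and put $m_i=\min(p_i,q_i)$. An
equation $(p,q)=\sum w_{ij}x_{ij}$ says that the matrix $w$ has row
sums $p_i$ and column sums $q_j$. We must show that exactly one such
non-negative matrix has its support in $Y$.

If the support is in $Y$ then, by (F1), for each $i$ either the $i$-th
row or the $i$-th column of $w$ vanishes off the diagonal. This forces
$w_{ii}=m_i$. It remains to solve
\[
(p-m,\ q-m)=\sum_{i\ne j}w_{ij}x_{ij}
\]
with non-negative coefficients supported on a simplex of $L$. The
vectors $p-m$ and $q-m$ are non-negative, have disjoint supports, and
have the same coordinate sum $t$. If $t=0$, the only solution is zero.
If $t>0$, then $(p-m,q-m)/t$ lies in $|L|$ by (\ref{carrier}), and the
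only solution is $t$ times its barycentric coordinates in $L$. \eop

\pf{Proof of Theorem \ref{T1}} Let $K=S^2_4\times S^2_4$.

\smallskip
\noindent\emph{Step 1: existence.} By Lemma~\ref{L2}, $Y|_K$ is a
flip-invariant 16-vertex subdivision of $K$. It satisfies (P), because
the list (\ref{nbrs}) does not contain $x_{ji}$ and no two of its
members are interchanged by the flip. An odd permutation of the
subscripts is a symmetry of $K$ which commutes with the flip. It takes
$Y|_K$ to $Y'|_K$, which is therefore an isomorphic solution. The two
solutions are different, since only the first contains the edge
$x_{12}x_{34}$.

\smallskip
\noindent\emph{Step 2: uniqueness.} Let $X$ be any solution. No pair
$\{x_{ij},x_{jk}\}$ of type (F1) is an edge of $X$. For $k=i$ this is
the first half of (P). For $k\ne i$ it follows from the second half,
since $x_{ij}x_{kj}$ is an edge of $K$ and hence of $X$.

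Call a permutation $ijkl$ of $1234$ \emph{chosen} if $x_{ij}x_{kl}$ is
an edge of $X$. The square $\{i,k\}\times\{j,l\}$ has exactly one
diagonal in $X$. So exactly one of $ijkl$, $ilkj$ is chosen, and
exactly one of $ijkl$, $kjil$ is chosen. In particular, half of all
the permutations are chosen. By (P), at most one of $ijkl$, $ijlk$ is
chosen, and by this count exactly one is. Thus each of the
transpositions $(2\,4)$, $(1\,3)$, $(3\,4)$ of positions interchanges
the chosen and the unchosen permutations. These transpositions
generate $S_4$, so the chosen permutations are precisely the even ones
or precisely the odd ones.

In the first case no edge of $X$ is forbidden, so $X$ is a subcomplex
of $Y|_K$. The two complexes have the same carrier, and hence
$X=Y|_K$. In the second case $X=Y'|_K$ for the same reason.

\smallskip
\noindent\emph{Step 3: comparison with the list} (\ref{basic}). The
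facets of $Y|_K$ are the five-vertex simplices of $Y$ that lie in
4-cells of $K$. The group $A_4$ has two orbits on these cells, of sizes
$4$ and $12$, represented by $\{1,2,3\}\times\{1,2,3\}$ and
$\{1,2,3\}\times\{1,2,4\}$.

In the first cell, a simplex of $L$ has at most two vertices. So the
facets are the joins of $x_{11}x_{22}x_{33}$ with the six edges
$x_{ij}x_{ik}$ and $x_{ji}x_{ki}$, where $\{i,j,k\}=\{1,2,3\}$. They
are all images of the first simplex in (\ref{basic}).

The second cell has only two diagonal vertices, so its facets are the
joins of $x_{11}x_{22}$ with the triangles of $L$ that it contains.
These triangles fill the faces $A\times B$ with $A,B$ complementary,
$3\in A$ and $4\in B$. They are
\[
\begin{array}{ll}
A=\{1,2,3\}:\ x_{14}x_{24}x_{34};\qquad &
A=\{1,3\}:\ x_{12}x_{14}x_{34},\ \ x_{12}x_{32}x_{34};\\[2pt]
A=\{3\}:\ x_{31}x_{32}x_{34}; &
A=\{2,3\}:\ x_{21}x_{24}x_{31},\ \ x_{24}x_{31}x_{34}.
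\end{array}
\]
The flip composed with $(1\,2)(3\,4)$ fixes the edge $x_{11}x_{22}$.
It interchanges the two triangles on the left, and also the two with
$A=\{1,3\}$. What remains gives the last four simplices in
(\ref{basic}). Hence $Y|_K=(S^2\times S^2)_{16}$. \eop

\pf{Proof of Corollary \ref{C2}} Let
$\pi\colon (S^2\times S^2)_{16}\to\CC P^2_{10}$ be the quotient map. By
(P), it is injective on each simplex. Suppose that
$\pi(\sigma)=\pi(\tau)$ for simplices $\sigma$ and $\tau$. They have
the same diagonal vertices. If $\sigma$ has an off-diagonal vertex
$u$, we may assume that $u\in\tau$, after flipping $\tau$ if
necessary. For any other off-diagonal $v\in\sigma$, (P) gives
$\bar v\notin\tau$, and so $v\in\tau$. Hence $\sigma=\tau$ up to the
flip. It follows that the fibres of $\pi$ on the carrier
$S^2\times S^2$ are the orbits of the flip. The same is true of the
surjection
\[
\CC P^1\times\CC P^1\to\CC P^2,\qquad
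([a:b],[c:d])\mapsto[ac:ad+bc:bd],
\]
by unique factorisation of binary quadratic forms. By compactness,
$|\CC P^2_{10}|$ is homeomorphic to $\CC P^2$.

The group $A_4$ acts faithfully on $\CC P^2_{10}$, and it is transitive
on the four diagonal vertices $y_{ii}$ and on the six others. By
Step~3, the quotient has $4\cdot6/2=12$ facets with three diagonal
vertices and $12\cdot6/2=36$ facets with two. So a diagonal vertex
lies in $(12\cdot3+36\cdot2)/4=27$ facets, and any other vertex lies in
$(12\cdot2+36\cdot3)/6=22$. An automorphism therefore permutes the
diagonal vertices, by some $s\in S_4$. By Step~3 again, the vertices in
the link of $y_{ii}y_{jj}y_{kk}$ are $y_{ij},y_{ik},y_{jk}$. Hence the
automorphism takes every $y_{ij}$ to $y_{s(i)s(j)}$.

If $s$ were odd, then $(3\,4)$ would also act as an automorphism. It
would take the triangle $y_{12}y_{14}y_{34}$ to $y_{12}y_{13}y_{34}$.
By (F1), a lift of the latter through $x_{13}$ would have to be
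$x_{12}x_{13}x_{43}$, and this contains the forbidden pair
$\{x_{12},x_{43}\}$. So $s\in A_4$. \eop

\pf{Proof of Theorem \ref{T3}} Steps 1 and 2 apply without change when
$K$ is the boundary complex of $T\times T$. So the solutions are the
isomorphic complexes $Y|_K$ and $Y'|_K$. A simplex of $Y$ containing
all four diagonal vertices lies in no proper face of $T\times T$. If a
simplex of $Y$ omits $x_{ii}$ then, by (F1), it does not use $i$ both
as a first and as a second subscript, so it lies in a proper face.
Hence $Y|_K$ is the join of $L$ with the boundary of
$x_{11}x_{22}x_{33}x_{44}$. By Remark~\ref{R1}, $L$ is the boundary of
the icosahedron. \eop

\end{document}
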